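# Spatial Correlation for Maximal Ergodic Capacity: Which Rayleigh Fading Channel Is the Best?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial correlation is usually regarded as harmful to MIMO links, but examples from 2004–2005 show that some correlated Rayleigh channels have higher ergodic capacity than the i.i.d. channel. This paper determines how large the capacity can become. We consider all zero-mean circularly symmetric Gaussian $M\times K$ channels, $K\le M$, with a given average received power and no assumption on the covariance. For square channels, we find the exact maximum at every size and SNR and identify all maximizers: they are parallel scalar Rayleigh channels in fixed bases. For rectangular channels, we prove a bound in which the channel eigenvalues are replaced by a geometric random variable with parameter $K/M$. It holds at every size and SNR, and an explicit family of channels attains it asymptotically for every antenna ratio. We also show that, in balanced channels, the zero-forcing array gain can exceed its i.i.d. value $M-K$ but never exceeds $K/\ln\frac{M}{M-K}$.

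## I. Introduction

Wireless networks obtain much of their spectral efficiency by multiplexing data streams over antenna arrays. The reference model is i.i.d. Rayleigh fading, for which the ergodic capacity grows linearly with the smaller number of antennas [1]. Practical channels are spatially correlated, so it is important to know in which direction, and by how much, correlation can move the capacity.

The early analyses used the Kronecker model, in which correlation reduces the capacity under white signaling [2], [3]. The picture changes outside that model. Oestges and Paulraj observed that correlation between diagonally opposite entries of a $2\times2$ channel can raise the capacity above the i.i.d. value [4]. Özcelik and Oestges studied larger "diagonal" channels with this property [5]. Non-separable models were analyzed in [6], and multi-user systems are known to benefit when the users occupy different angular subspaces [7], [8].

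These works evaluate particular structures. The available converses, such as [9], move the expectation inside the logarithm. Over the class of all covariances they give nothing better than the capacity of a non-fading orthogonal channel, which no Rayleigh channel attains.

We therefore ask: *how high can the ergodic capacity of a Rayleigh fading channel be, and which correlation achieves it?* We are not aware of an earlier sharp converse that covers all covariances.

The closest mathematical results are the noncommutative Khintchine inequalities and related bounds [10]–[12]. They control high moments of a Gaussian matrix through its row and column covariances, whereas capacity is a concave spectral function. We borrow from this literature the combination of Gaussian integration by parts with a mean-value trace inequality, as in [12]; integration by parts was applied to MIMO capacity in [13]. The new steps are a shifted version of the trace inequality, which is sharp for rectangular matrices, and an extremal argument that removes all conditions on the covariance.

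The paper is organized as follows.

- Section II defines the channel class and the optimization problem.
- Section III gives two capacity bounds, one for a given total power and one for given transmit and receive correlation matrices.
- Section IV finds all optimal square channels and constructs asymptotically optimal rectangular ones.
- Section V derives sharp limits for linear processing.
- Section VI collects the conclusions and the remaining questions.

## II. System Model

We consider a link between $K$ antennas and $M\ge K$ antennas, and call $q=K/M$ the *antenna ratio*. The channel $H\in\mathbb C^{M\times K}$ is zero-mean circularly symmetric Gaussian, with an arbitrary covariance among its $MK$ entries. Equivalently,

$$
H=\sum_{i=1}^{MK} g_iA_i, \tag{1}
$$

where the $g_i$ are independent $\mathcal{CN}(0,1)$ variables and the $A_i\in\mathbb C^{M\times K}$ are deterministic. We write $(\cdot)^*$ for the conjugate transpose and measure rates in nats.

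The two Gram matrices and their means are

$$
W=H^*H,\qquad \widetilde W=HH^*,\qquad R_t=\mathbb E W=\sum_iA_i^*A_i,\qquad R_r=\mathbb E\widetilde W=\sum_iA_iA_i^*.
$$

The matrices $W$ and $\widetilde W$ have the same nonzero eigenvalues, and $\operatorname{tr}R_t=\operatorname{tr}R_r$.

### A. Uplink

The $M$-antenna receiver knows $H$ and observes $y=Hx+n$, where $n\sim\mathcal{CN}(0,I_M)$. If $x$ is independent of $H$ and has covariance $Q$, the largest ergodic rate is $\mathbb E\ln\det(I+HQH^*)$ [1]. The matrix $HQ^{1/2}$ is again of the form (1), so we absorb $Q$ into $H$ and study

$$
C(H)=\mathbb E\ln\det(I_K+W),\qquad r=\frac1K\operatorname{tr}R_t .
$$

Here $Kr$ is the average received signal power and $r$ is the SNR per stream. Our problem is to find

$$
C^\star(M,K,r)=\max\{C(H): H\text{ is of the form (1)},\ \operatorname{tr}R_t\le Kr\}.
$$

The model includes multi-user and distributed-antenna uplinks with joint decoding, where the columns of $H$ are independent.

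### B. Downlink

In the reverse direction the channel is $H^{\mathsf T}$. Transposition preserves the form (1), the total power, and the value of the log-determinant. Hence the assumption $K\le M$ loses no generality.

**Remark 1 (Scope).** The input covariance may depend on the channel statistics in any way, but not on the channel realization. There is no line-of-sight component. A deterministic channel with $W=rI_K$ reaches Jensen's bound $K\ln(1+r)$, so any smaller bound measures an unavoidable cost of Rayleigh fading.

## III. Upper Bounds on the Ergodic Capacity

The bounds are expressed through a unit-mean random variable $\Lambda_q$. For $q<1$ it is a scaled geometric variable,

$$
\Pr\{\Lambda_q=(1-q)n\}=(1-q)q^{\,n-1},\qquad n=1,2,\ldots,
$$

and $\Lambda_1$ is exponential. We define

$$
c_q(r)=\mathbb E\ln(1+r\Lambda_q),\qquad \ell_q(r)=1-\mathbb E e^{-r\Lambda_q}.
$$

Thus $c_1(r)$ is the capacity of a scalar Rayleigh channel. Summing the geometric series gives

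$$
\ell_q(r)=\frac{1-e^{-(1-q)r}}{1-qe^{-(1-q)r}}\quad(q<1),\qquad \ell_1(r)=\frac r{1+r}. \tag{2}
$$

### A. Coupling the Uplink and Downlink Gram Matrices

Let $F(x)=1-e^{-x}$. The first lemma bounds a spectral statistic of $W$ by a weighted sum of one term from each end of the link.

**Lemma 1.** For $\tau\ge0$, let

$$
a(\tau)=\int_0^1 s\,e^{-(1-s)\tau}\,ds,\qquad b(\tau)=\int_0^1(1-s)\,e^{s\tau}\,ds .
$$

Every channel (1) satisfies

$$
\mathbb E\operatorname{tr}F(W)\le a(\tau)\,\mathbb E\operatorname{tr}\big(R_re^{-\widetilde W}\big)+b(\tau)\,\mathbb E\operatorname{tr}\big(R_te^{-W}\big). \tag{3}
$$

For $\tau=0$, equality holds if and only if $\widetilde WA_i=A_iW$ almost surely for all $i$.

*Proof:* See the appendix. ∎

Choosing the shift $\tau$ to match the antenna ratio produces the geometric law.

**Lemma 2.** Let $\ell=\frac1K\mathbb E\operatorname{tr}F(W)$, and suppose that for some $r>0$,

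$$
\mathbb E\operatorname{tr}\big(R_te^{-W}\big)\le Kr(1-\ell),\qquad \mathbb E\operatorname{tr}\big(R_re^{-\widetilde W}\big)\le Kr(1-q\ell). \tag{4}
$$

Then $\ell\le\ell_q(r)$.

*Proof:* Insert (4) into (3) with $\tau=(1-q)r$ and solve for $\ell$:

$$
\ell\le\frac{r(a+b)}{1+r(qa+b)} .
$$

If $q=1$, then $a=b=\frac12$ and the right side is $r/(1+r)$. If $q<1$, then $a=(\tau-1+e^{-\tau})/\tau^2$ and $b=(e^\tau-1-\tau)/\tau^2$, so

$$
r(a+b)=\frac{(e^\tau-1)(1-e^{-\tau})}{(1-q)\tau},\qquad 1+r(qa+b)=\frac{(e^\tau-1)(1-qe^{-\tau})}{(1-q)\tau}.
$$

The quotient is (2). ∎

### B. Bound for a Given Received Power

The conditions (4) can fail for a general channel. However, they hold at a maximizer of a suitable auxiliary problem, and this is enough for our main result.

**Theorem 1.** For all $K\le M$, every channel (1) with $\operatorname{tr}R_t=Kr$ satisfies

$$
C(H)\le K\,c_{K/M}(r). \tag{5}
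$$

Moreover, $\mathbb E\operatorname{tr}W^p\le K r^p\,\mathbb E\Lambda_{K/M}^p$ for $0<p<1$.

*Proof:* See the appendix. ∎

The bound has no error term and does not involve the covariance of $H$. It also covers input optimization: under the transmit constraint $\operatorname{tr}Q\le P$, the capacity is at most $Kc_q(P\|R_t\|/K)$, where $R_t$ refers to the physical channel and $\|\cdot\|$ is the spectral norm.

**Remark 2 (Average Singular Value).** Take $K=M$, $r=1$ and $p=\frac12$. The average singular value of $H$ is then at most $\sqrt\pi/2$, its value in dimension one. For i.i.d. entries, this follows from a monotonicity conjecture of [14], which was recently proved by Hutník and again in [15]. Theorem 1 gives the inequality for every covariance.

### C. Bound for Given Correlation Matrices

Measurements often provide $R_t$ and $R_r$ but not the full covariance. The next bound uses this information.

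**Theorem 2.** Every channel (1) satisfies

$$
C(H)\le\tfrac12\operatorname{tr}c_1(R_t)+\tfrac12\operatorname{tr}c_1(R_r), \tag{6}
$$

where $c_1$ acts on the eigenvalues.

*Proof:* See the appendix. ∎

Suppose that $K=M$ and that $R_t$ and $R_r$ have the same eigenvalues $\lambda_n$, with eigenvector matrices $V$ and $U$. Then $H=U\operatorname{diag}(\sqrt{\lambda_n}\,g_n)V^*$ has these correlation matrices and attains (6). For every such pair, (6) is therefore the exact maximum.

## IV. Optimizing the Correlation Structure

We now show that (5) is sharp. The optimal channels look very different in the square and rectangular cases.

### A. Square Channels

**Theorem 3.** For every $K\ge1$ and $r>0$,

$$
C^\star(K,K,r)=K\,c_1(r).
$$

A channel attains the maximum if and only if

$$
H=U\operatorname{diag}(\xi_1,\ldots,\xi_K)V^*, \tag{7}
$$

where $U,V$ are deterministic unitary matrices and the $\xi_n$ are jointly circularly symmetric Gaussian with $\mathbb E|\xi_n|^2=r$.

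*Proof:* See the appendix. ∎

The $\xi_n$ may be correlated in any way. For example, a circulant matrix with an i.i.d. first row has the form (7), and all its entries have the same variance. This is diagonal correlation of the kind studied in [4], [5], and Theorem 3 shows that no other correlation does better.

The theorem also applies to a jointly decoded network with as many users as receive antennas. For a given total received power, no pattern of Rayleigh-fading cross-links outperforms $K$ isolated links of equal strength.

### B. Rectangular Channels

When $M/K$ is an integer, a natural guess is to give each stream its own group of $M/K$ independently fading antennas. This guess is not optimal. A better channel is built from the creation operators on Bargmann's polynomial space [16].

Fix integers $d\ge2$ and $k\ge0$, and put $L=d+k$. Let $\mathcal P_k$ be the homogeneous polynomials of degree $k$ in $z_1,\ldots,z_d$, with orthonormal basis $z^\alpha/\sqrt{\alpha!}$. Define $H_{d,k}:\mathcal P_k\to\mathcal P_{k+1}$ by

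$$
H_{d,k}\,f=\sqrt{r/L}\,(g_1z_1+\cdots+g_dz_d)\,f. \tag{8}
$$

Its dimensions are $K=\binom{L-1}{k}$ and $M=\binom{L}{k+1}$, so $K/M=(k+1)/L$. For example,

$$
H_{2,1}=\sqrt{\frac r3}\begin{bmatrix}\sqrt2\,g_1&0\\ g_2&g_1\\ 0&\sqrt2\,g_2\end{bmatrix}.
$$

**Theorem 4.** The channel (8) has $R_t=rI_K$ and $R_r=(K/M)\,rI_M$. If $L\to\infty$ with $k/L\to q\in(0,1)$, a uniformly chosen eigenvalue of its Gram matrix $W$ converges in distribution to $r\Lambda_q$.

Consequently, for every $r>0$ and any $K\le M$ tending to infinity with $K/M\to q\in(0,1]$,

$$
\frac1K\,C^\star(M,K,r)\to c_q(r).
$$

*Proof:* See the appendix. ∎

The limiting eigenvalues of the optimal channel lie on a lattice that starts at $(1-q)r$. Those of the i.i.d. channel fill an interval that starts at the smaller value $(1-\sqrt q)^2r$. Both laws have mean $r$ and variance $qr^2$. The optimal channel concentrates this variance in a few strong eigenmodes and avoids weak ones.

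### C. Impact of the Antenna Ratio

Table I lists the high-SNR offset of the large-system capacity per stream, that is, the limit of its difference from $\ln r$. With $\psi$ the digamma function, the offsets are:

- $-1-(1/q-1)\ln(1-q)$ for i.i.d. fading;
- $\psi(1/q)+\ln q$ for separate antenna groups;
- $\mathbb E\ln\Lambda_q$ at the optimum.

**Table I.** High-SNR offsets in nats per stream.

| $K/M$ | i.i.d. | Separate groups | Optimum |
|---|---|---|---|
| $1$ | $-1.000$ | $-0.577$ | $-0.577$ |
| $1/2$ | $-0.307$ | $-0.270$ | $-0.185$ |
| $1/4$ | $-0.137$ | $-0.130$ | $-0.083$ |

In large square systems, the best correlation gains $0.61$ bit per stream over i.i.d. fading at high SNR. For the two rectangular ratios in the table, separate groups collect less than a third of the available gain.

## V. Performance Limits with Linear Processing

Linear transceivers depend on inverse moments of $W$. The mean-squared error of the linear MMSE receiver, summed over the streams, is $\operatorname{tr}(I+W)^{-1}$. The quantity $\operatorname{tr}W^{-1}$ is both the total noise amplification of zero-forcing (ZF) in the uplink and the power that ZF needs for unit SNRs in the downlink.

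In this section, we assume that no spatial direction at either end exceeds its share of the power:

$$
R_t\preceq rI_K,\qquad R_r\preceq qrI_M. \tag{9}
$$

We call such channels *balanced*. They include the i.i.d. channel, the channels (7) and (8), and all independent-entry channels whose variance profile has constant row sums and constant column sums.

**Theorem 5.** Under (9), for every $\theta>0$,

$$
\frac1K\mathbb E\operatorname{tr}e^{-\theta W}\ge\mathbb E e^{-\theta r\Lambda_q}. \tag{10}
$$

In particular,

$$
\frac1K\mathbb E\operatorname{tr}(I+W)^{-1}\ge\mathbb E\frac1{1+r\Lambda_q},\qquad \frac1K\mathbb E\operatorname{tr}W^{-1}\ge\frac1{qr}\ln\frac1{1-q}, \tag{11}
$$

where the second bound is for $q<1$ and $\operatorname{tr}W^{-1}=\infty$ when $W$ is singular. The channels (8) attain both bounds in the limit of Theorem 4.

*Proof:* See the appendix. ∎

Let $\beta=r/M$ be the nominal gain per antenna pair, and define the ZF array gain as $G=K/(\beta\,\mathbb E\operatorname{tr}W^{-1})$. For i.i.d. fading, it is well known that $G=M-K$ [17].

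**Corollary 1.** Every balanced Rayleigh channel with $K<M$ has

$$
G\le\frac{K}{\ln\frac M{M-K}}<M-\frac K2,
$$

and the first inequality is asymptotically tight for each ratio $q\in(0,1)$.

*Proof:* The first inequality and its tightness restate Theorem 5. The second follows from $-\ln(1-q)=\sum_{n\ge1}q^n/n>\sum_{n\ge1}q^n/2^{n-1}=q/(1-q/2)$. ∎

Correlation can thus recover part of the ZF penalty of $K$ antennas, but always less than half of it. At $M=2K$, the best array gain is about $0.72M$, compared with $0.5M$ for i.i.d. fading.

## VI. Conclusion

We have determined the largest ergodic capacity that Rayleigh fading permits for a given received power. For square channels the answer is exact at every size and SNR, and the optimal channels are parallel scalar channels in fixed bases. For rectangular channels, a geometric eigenvalue law gives a bound at every size that is attained in the large-system limit. The same law governs the best MMSE and ZF performance of balanced channels.

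Two questions remain when $K<M$. We have not found the exact maximum at each finite size. Also, the channels (8) have dependent columns. Our bounds apply to independently fading users, but we do not claim that such users can approach them.

## Appendix: Collection of Proofs

**Proof of Lemma 1:** Let $f(x)=F(x)/x=\int_0^1e^{-sx}ds$, which is entire. By (1),

$$
\operatorname{tr}F(W)=\operatorname{tr}\big(H^*Hf(W)\big)=\sum_i\bar g_i\operatorname{tr}\big(A_i^*Hf(W)\big).
$$

We use the Gaussian identity $\mathbb E[\bar g_i\Phi]=\mathbb E[\partial\Phi/\partial g_i]$, where the derivative is taken with $\bar g_i$ fixed. It applies because $f(W)=\int_0^1e^{-sW}ds$ with $W\succeq0$, so $Hf(W)$ and its first partial derivatives grow at most polynomially in $g$.

Since $\partial H/\partial g_i=A_i$ and $\partial H^*/\partial g_i=0$,

$$
\frac{\partial}{\partial g_i}\big(HW^m\big)=\sum_{j=0}^m\widetilde W^jA_iW^{m-j}. \tag{12}
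$$

Let $(x_\mu,u_\mu)$ and $(y_\nu,v_\nu)$ be the eigenvalues and orthonormal eigenvectors of $\widetilde W$ and $W$, respectively. Put $p_{\mu\nu}=\sum_i|u_\mu^*A_iv_\nu|^2$.

The sum $\sum_{j=0}^mx^jy^{m-j}$ is the divided difference of the function $x^{m+1}$. Summing (12) over the power series of $f$ therefore produces the divided difference of $F$, which is $\int_0^1e^{-sx-(1-s)y}ds$. Hence

$$
\mathbb E\operatorname{tr}F(W)=\mathbb E\sum_{\mu,\nu}p_{\mu\nu}\int_0^1e^{-sx_\mu-(1-s)y_\nu}\,ds. \tag{13}
$$

The weighted arithmetic–geometric mean inequality gives

$$
e^{-sx-(1-s)y}=e^{-(1-s)\tau}\big(e^{-x}\big)^s\big(e^{\tau-y}\big)^{1-s}\le s\,e^{-(1-s)\tau}e^{-x}+(1-s)\,e^{s\tau}e^{-y}. \tag{14}
$$

Finally, $\sum_\nu p_{\mu\nu}=u_\mu^*R_ru_\mu$ and $\sum_\mu p_{\mu\nu}=v_\nu^*R_tv_\nu$. Substituting (14) into (13) proves (3).

For $\tau=0$ and $0<s<1$, inequality (14) is strict unless $x=y$. So equality in (3) means that, almost surely, $(x_\mu-y_\nu)\,u_\mu^*A_iv_\nu=0$ for all $i,\mu,\nu$. These numbers are the matrix entries of $\widetilde WA_i-A_iW$. ∎

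**Proof of Theorem 1:** Define

$$
\operatorname{Ein}(x)=\int_0^x\frac{1-e^{-t}}t\,dt .
$$

This function is increasing and concave on $[0,\infty)$, grows logarithmically, and satisfies $x\operatorname{Ein}'(x)=F(x)$. Let

$$
J(H)=\mathbb E\operatorname{tr}\operatorname{Ein}(W),\qquad j(r)=\mathbb E\operatorname{Ein}(r\Lambda_q),
$$

so that $rj'(r)=\ell_q(r)$. We first show that every channel satisfies

$$
J(H)\le Kj(r),\qquad r=\operatorname{tr}R_t/K. \tag{15}
$$

Suppose that (15) fails for some channel. For small $\varepsilon>0$, the continuous function

$$
D(A_1,\ldots,A_{MK})=J(H)-Kj(r)-\varepsilon Kr
$$

is then positive somewhere. Here $Kr=\sum_i\|A_i\|_F^2$. Concavity gives $J(H)\le K\operatorname{Ein}(r)$, so $D\to-\infty$ as $r\to\infty$. Since $D=0$ at $r=0$, the function $D$ has a global maximizer with $r>0$. We work with this channel.

Replace every $A_i$ by $A_i(I+tX)$, where $X$ is Hermitian. Then $W$ becomes $(I+tX)W(I+tX)$, and at $t=0$,

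$$
\frac{dJ}{dt}=2\operatorname{tr}\big(X\,\mathbb EF(W)\big),\qquad \frac{d(Kr)}{dt}=2\operatorname{tr}(XR_t). \tag{16}
$$

Differentiation under the expectation is allowed because $\operatorname{Ein}'$ is bounded on $[0,\infty)$. The derivative of $D$ vanishes for every $X$.

Since also $J(H)=\mathbb E\operatorname{tr}\operatorname{Ein}(\widetilde W)$, the same argument applies to perturbations $(I+tY)A_i$. With $\lambda=j'(r)+\varepsilon>0$, we obtain

$$
\mathbb EF(W)=\lambda R_t,\qquad \mathbb EF(\widetilde W)=\lambda R_r. \tag{17}
$$

Taking traces shows that $\ell=\frac1K\mathbb E\operatorname{tr}F(W)$ satisfies

$$
\ell=\lambda r=\ell_q(r)+\varepsilon r>\ell_q(r). \tag{18}
$$

On the other hand, the Cauchy–Schwarz inequality gives $\operatorname{tr}R_t^2\ge Kr^2$ and $\operatorname{tr}R_r^2\ge(Kr)^2/M=qKr^2$. Combining these with (17),

$$
\mathbb E\operatorname{tr}\big(R_te^{-W}\big)=Kr-\lambda\operatorname{tr}R_t^2\le Kr(1-\ell),
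$$

$$
\mathbb E\operatorname{tr}\big(R_re^{-\widetilde W}\big)=Kr-\lambda\operatorname{tr}R_r^2\le Kr(1-q\ell).
$$

These are the conditions (4). Lemma 2 gives $\ell\le\ell_q(r)$, which contradicts (18). This proves (15).

Next, for $x\ge0$,

$$
\ln(1+x)=\int_0^\infty\operatorname{Ein}(\theta x)\,e^{-\theta}\,d\theta. \tag{19}
$$

Indeed, both sides vanish at $x=0$ and have derivative $1/(1+x)$. Apply (15) to $\sqrt\theta H$, multiply by $e^{-\theta}$ and integrate. All integrands are nonnegative, so Tonelli's theorem gives (5).

For $0<p<1$, a change of variables shows that $\int_0^\infty\operatorname{Ein}(\theta x)\,\theta^{-p-1}d\theta$ is a finite positive constant times $x^p$. The same integration gives the moment bound. ∎

**Proof of Theorem 2:** Let $T=\operatorname{tr}R_t=\operatorname{tr}R_r$. We claim that

$$
J(H)\le\tfrac12\ln\det(I+R_t)+\tfrac12\ln\det(I+R_r). \tag{20}
$$

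If this fails, subtract the right side and $\varepsilon T$ from $J(H)$. As in the preceding proof, for small $\varepsilon>0$ the difference has a global maximizer with $T>0$. The perturbations used in (16) now give

$$
\mathbb EF(W)=\tfrac12R_t(I+R_t)^{-1}+\tfrac12\sum_iA_i^*(I+R_r)^{-1}A_i+\varepsilon R_t,
$$

$$
\mathbb EF(\widetilde W)=\tfrac12R_r(I+R_r)^{-1}+\tfrac12\sum_iA_i(I+R_t)^{-1}A_i^*+\varepsilon R_r .
$$

Let $\rho_\mu$ and $\sigma_\nu$ be the eigenvalues of $R_r$ and $R_t$. In the corresponding eigenbases, put $w_{\mu\nu}=\sum_i|(A_i)_{\mu\nu}|^2$, so that $\sum_{\mu,\nu}w_{\mu\nu}=T$. Define

$$
S=\operatorname{tr}\big((I+R_t)\,\mathbb EF(W)\big)+\operatorname{tr}\big((I+R_r)\,\mathbb EF(\widetilde W)\big).
$$

The terms containing $\varepsilon$ contribute a positive amount, and $z+1/z\ge2$ for $z>0$. Therefore

$$
S>T+\frac12\sum_{\mu,\nu}w_{\mu\nu}\left(\frac{1+\sigma_\nu}{1+\rho_\mu}+\frac{1+\rho_\mu}{1+\sigma_\nu}\right)\ge2T .
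$$

However, $\operatorname{tr}F(W)=\operatorname{tr}F(\widetilde W)$, so (3) with $\tau=0$ rearranges to $S\le2T$. This contradiction proves (20).

Apply (20) to $\sqrt\theta H$ and integrate against $e^{-\theta}$. Using (19) and $c_1(x)=\int_0^\infty\ln(1+\theta x)e^{-\theta}d\theta$ gives (6). ∎

**Proof of Theorem 3:** A channel (7) has capacity $\sum_n\mathbb E\ln(1+|\xi_n|^2)=Kc_1(r)$. By Theorem 1, this is the maximum.

Conversely, let $H$ be a maximizer. Since $c_1$ is strictly increasing and strictly concave, Theorem 2 forces $R_t=R_r=rI$. By (20), $J(\sqrt\theta H)\le K\ln(1+\theta r)$ for all $\theta>0$. Both sides are continuous in $\theta$ and have the same integral against $e^{-\theta}$, so they are equal for all $\theta$. Differentiating gives

$$
\mathbb E\operatorname{tr}F(\theta W)=\frac{K\theta r}{1+\theta r}. \tag{21}
$$

Letting $\theta\to\infty$ shows that $H$ is almost surely invertible.

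At $\theta=1$, (21) shows that (3) holds with equality for $\tau=0$. Hence $HH^*A_i=A_iH^*H$ almost surely. This is a polynomial identity in $g$ and $\bar g$, and comparing coefficients gives $A_jA_l^*A_i=A_iA_l^*A_j$ for all $i,j,l$. It follows that

$$
XY^*Z=ZY^*X \tag{22}
$$

for all $X,Y,Z$ in the complex span of the $A_i$.

Choose an invertible element of this span, with polar decomposition $U_0P$, and put $B_i=U_0^*A_i$. Identity (22) also holds in the span of the $B_i$, which contains the positive definite matrix $P$. We use it three times:

- The triple $(P,P,B_i)$ gives $P^2B_i=B_iP^2$. Hence $P$ commutes with $B_i$ and with $B_i^*$.
- The triple $(B_i,P,B_j)$ then gives $B_iB_j=B_jB_i$.
- The triple $(P,B_j,B_i)$ gives $B_j^*B_i=B_iB_j^*$.

The $B_i$ are thus commuting normal matrices, and one unitary matrix $V$ diagonalizes all of them. This gives (7) with $U=U_0V$. Finally, $R_t=rI$ gives $\mathbb E|\xi_n|^2=r$. ∎

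**Proof of Theorem 4:** In the chosen basis, the adjoint of multiplication by $z_i$ is $\partial/\partial z_i$. Euler's identity gives $\sum_i\partial_iz_i=(d+k)I$ on $\mathcal P_k$ and $\sum_iz_i\partial_i=(k+1)I$ on $\mathcal P_{k+1}$. This proves the formulas for $R_t$ and $R_r$.

The inner product is invariant under unitary changes of the variables $z$ [16]. For each realization $g$, we can therefore replace $\sum_ig_iz_i$ by $\|g\|z_1$ without changing the singular values. The eigenvalues of $W$ are thus

$$
r\,\frac{\|g\|^2}{L}\,(1+\alpha_1),\qquad \alpha\in\mathbb Z_{\ge0}^d,\quad|\alpha|=k. \tag{23}
$$

Let $k/L\to q\in(0,1)$. Then $\|g\|^2/L\to1-q$ in probability. For a uniformly chosen $\alpha$ and each fixed $n$,

$$
\Pr\{\alpha_1\ge n\}=\prod_{j=0}^{n-1}\frac{k-j}{L-1-j}\to q^n .
$$

Hence (23) converges in distribution to $r\Lambda_q$.

It remains to find the limit of $C^\star/K$. We have

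$$
c_q(r)=\int_0^\infty\ell_q(\theta r)\,e^{-\theta}\,\frac{d\theta}\theta .
$$

Since $\ell_q(\theta r)\le\theta r$ and (2) is continuous in $q\in(0,1]$, the function $c_q(r)$ is continuous in $q$. Theorem 1 then gives $\limsup C^\star/K\le c_q(r)$. If $q=1$, a $K\times K$ diagonal channel padded with zero rows gives the matching lower bound.

For $q<1$, fix a large $L$, take $k=\lfloor qL\rfloor$, and let $M_0\times K_0$ be the size of $H_{d,k}$. Place $\lfloor\min(K/K_0,M/M_0)\rfloor$ copies of this channel along the diagonal of an $M\times K$ matrix, and fill the rest with zeros. The total power is at most $Kr$. Therefore

$$
\liminf\frac{C^\star(M,K,r)}K\ge\min\Big\{1,\frac{qM_0}{K_0}\Big\}\cdot\frac{C(H_{d,k})}{K_0}.
$$

As $L\to\infty$, the first factor tends to one. The lower limit of the second is at least $c_q(r)$, by the convergence of (23) and Fatou's lemma. ∎

**Proof of Theorem 5:** With $\ell$ as in Lemma 2, we have $\mathbb E\operatorname{tr}e^{-W}=K(1-\ell)$ and $\mathbb E\operatorname{tr}e^{-\widetilde W}=M-K\ell$. Thus (9) implies (4), and Lemma 2 gives (10) for $\theta=1$. Applying this to $\sqrt\theta H$ gives (10) in general.

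Integrating (10) against $e^{-\theta}d\theta$ and against $d\theta$ gives the two bounds in (11), since

$$
\mathbb E\Lambda_q^{-1}=\sum_{n\ge1}\frac{q^{n-1}}n=\frac1q\ln\frac1{1-q}.
$$

For the channels (8), the MMSE converges to its bound because $1/(1+x)$ is bounded and continuous on $[0,\infty)$. For ZF, (23) and $\mathbb E\|g\|^{-2}=1/(d-1)$ give

$$
\frac1K\mathbb E\operatorname{tr}W^{-1}=\frac{L}{r(d-1)}\,\mathbb E\frac1{1+\alpha_1}\to\frac1r\,\mathbb E\Lambda_q^{-1}.\qquad∎
$$
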